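\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Multi-crossing numbers and sharp bounds for the arc index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito proved that the arc index and the $n$-crossing number of a non-split link satisfy $\alpha(L)-2\leq(2n-4)c_n(L)$ for $n>2$. We strengthen this inequality by terms involving the number of components. For knots the coefficient becomes $2n-5$ when $n\geq7$ and $2n-6$ when $n\geq11$. We show that $2n-6$ is optimal for knots, and that $2n-4$ is optimal for links. For diagrams without loops we obtain the coefficient $4n/3$.
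\end{abstract}

\maketitle

\section{Introduction}

An \emph{$n$-crossing} of a link projection is a point through which $n$ strands pass, pairwise transversely and at different heights. A \emph{multi-crossing diagram} $D$ is a projection whose singular points are all of this kind. It is \emph{non-split} if it is connected. We write $c_n(D)$ for the number of its $n$-crossings. The \emph{$n$-crossing number} $c_n(L)$, due to Adams \cite{ad1}, is the least value of $c_n(D)$ over diagrams of $L$ having only $n$-crossings.

Let $\alpha(L)$ be the arc index. Extending the Bae--Park inequality \cite{bp}, Ito \cite{it} proved that every non-split multi-crossing diagram $D$ of $L$ satisfies
\begin{equation}\label{eqn:ito}
\alpha(L)-2\leq c_2(D)+\sum_{n>2}(2n-4)c_n(D).
\end{equation}
Our main result strengthens \eqref{eqn:ito}. Let $|L|$ be the number of components of $L$, and put $N_k(D)=\sum_{n\geq k}c_n(D)$ and $t_+=\max\{t,0\}$.

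\begin{theorem}\label{theorem:main}
Every non-split multi-crossing diagram $D$ of a link $L$ satisfies
\begin{align*}
\alpha(L)-2\leq{}& c_2(D)+\sum_{n>2}(2n-4)c_n(D)\\
&-\bigl(N_7(D)-|L|+1\bigr)_+-\bigl(N_{11}(D)-|L|+1\bigr)_+ .
\end{align*}
In particular, every knot $K$ satisfies
\[
\alpha(K)-2\leq\begin{cases}(2n-5)c_n(K)&(n\geq7),\\ (2n-6)c_n(K)&(n\geq11).\end{cases}
\]
\end{theorem}

The coefficient $2n-6$ cannot be lowered, and the number of components cannot be ignored.

\begin{theorem}\label{theorem:sharp}
Let $k\geq1$.
\begin{itemize}
\item[(i)] For every $n\geq3$ there is a non-split alternating link $L$ with $c_n(L)=k$ and $\alpha(L)-2=(2n-4)k$.
\item[(ii)] For every $n\geq6$ there is an alternating knot $K$ with $c_n(K)\leq k$ and $\alpha(K)-2=(2n-6)k$. If $n\geq11$, then $c_n(K)=k$.
\end{itemize}
\end{theorem}

Thus the best coefficient is $2n-4$ for links when $n\geq3$, and $2n-6$ for knots when $n\geq11$. We do not determine the best coefficient for knots when $5\leq n\leq10$.

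As in \cite{it}, we can combine the theorem with known facts on the arc index. The Kauffman polynomial satisfies $\mathrm{Breadth}_aF_K\leq\alpha(K)-2$ \cite{mb}, and the braid index satisfies $2b(K)\leq\alpha(K)$ \cite{cr}. For an alternating knot, $\mathrm{Breadth}_aF_K$ is the crossing number $c(K)$ \cite{th}.

\begin{corollary}
For a knot $K$ and $n\geq11$,
\[\mathrm{Breadth}_aF_K\leq(2n-6)c_n(K),\qquad b(K)\leq(n-3)c_n(K)+1.\]
If $K$ is alternating, then $c(K)\leq(2n-6)c_n(K)$, and this is sharp.
\end{corollary}

The earlier bounds for alternating knots came from the Kauffman bracket \cite{ad1,ad2,ad4}, with a coefficient quadratic in $n$, and from \eqref{eqn:ito}.

The \emph{\"ubercrossing number} $\ddot u(K)$ is the least $n$ for which $K$ has a diagram whose only crossing is an $n$-crossing. For knots, $\ddot u(K)\geq\frac12(\alpha(K)+3)$ by \cite[Corollary 3.5]{ad3}. We obtain the sharp form of this bound.

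\begin{corollary}\label{cor:uber}
If a knot $K$ is neither trivial nor a trefoil, then $\ddot u(K)\geq\frac12(\alpha(K)+4)$. For each $n\geq6$, equality holds for a two-bridge knot with $\ddot u(K)=n$.
\end{corollary}

Our extremal examples have many \emph{loops}, that is, edges from a crossing to itself. Without loops even the leading term $2n$ can be reduced. Regard $D$ as a plane graph. Let $\ell(D)$ be the number of its loops, and let $\tau(D)$ be the least number of edges whose deletion makes it bipartite.

\begin{theorem}\label{theorem:loops}
If $D$ is a non-split multi-crossing diagram of $L$ with at least one crossing, then
\[\alpha(L)\leq\sum_{n\geq2}nc_n(D)+\tau(D)\leq\frac43\sum_{n\geq2}nc_n(D)+\frac23\ell(D).\]
\end{theorem}

For $n$-crossing diagrams without loops this improves \eqref{eqn:ito} when $n\geq6$. We do not know whether $\frac43$ is optimal.

We prove Theorem \ref{theorem:main} within Ito's framework, by assembling a weak rectangular diagram one crossing at a time. The new point is that a crossing can be expensive only if its loops are nearly symmetric under a reflection, and that this symmetry produces an extra component of the link.

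\section{Weak rectangular diagrams of a multi-crossing}

\subsection{Arc index and weak rectangular diagrams}

An \emph{arc presentation} places a link in finitely many pages of the standard open book of $S^3$, with one simple arc in each. The \emph{arc index} is the least number of pages needed. We use two known facts. First, by \cite{cr},
\begin{equation}\label{eqn:sum}
\alpha(L_1\#L_2)\leq\alpha(L_1)+\alpha(L_2)-2.
\end{equation}
Second, a link with a connected reduced alternating diagram of $c$ crossings has arc index $c+2$ \cite{bp,mb,th}.

A \emph{weak rectangular diagram} is a diagram made of horizontal and vertical segments in which each vertical passes over everything it meets or under everything it meets. We call the number of verticals its \emph{cost}.

\begin{theorem}[{\cite[Theorem 2.6]{it}}]\label{theorem:weak}
The arc index of $L$ is at most the cost of any weak rectangular diagram of $L$.
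\end{theorem}

We also draw tangles, possibly with closed components, in this way, with ends leaving horizontally to the left and right. A diagram with $p\geq1$ left ends can be attached to any $p$ consecutive right ends of another. To do so, we change its $y$-coordinate monotonically so that it fits between the neighbouring ends, and prolong the other ends. The costs add.

A \emph{cap} is a vertical without crossings that joins two consecutive ends on the same side. The uppermost right end can be \emph{turned} into a left end by a cap and a horizontal running above the diagram. The same applies to the lowermost right end.

Two standard facts justify our isotopies. If a tangle diagram consists of simple arcs whose crossings follow a linear order of the arcs, then the tangle depends only on that order and on the endpoints of the arcs. Also, an overpass can be replaced by any overpass with the same endpoints.

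\subsection{A single crossing}

An $n$-crossing has $2n$ cyclically ordered \emph{ends}, and its strands join opposite ends. A \emph{run} is a nonempty set of consecutive ends. The highest and the lowest strand are called \emph{extremal}.

Choose an end and number the ends $0,\dots,2n-1$ counterclockwise from it. Draw the strand with ends $0,n$ as the line $y=n$, and call it the \emph{straight strand}. For $0<j<n$, draw strand $j$ as a vertical from $y=j$ to $y=j+n$ with horizontals running to the right from its endpoints. The vertical is over if strand $j$ is higher than the straight strand, and under otherwise.

From left to right, place the over verticals in order of increasing height and the under verticals in order of decreasing height. The two sequences may be shuffled arbitrarily. Every vertical crosses the straight strand, and any two other strands cross once, on the vertical that lies further right. All crossings agree with the heights. So this is a diagram of the $n$-crossing, of cost $n-1$.

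The horizontals at $y=1$ and $y=2n-1$ cross nothing, so either or both may be sent to the left instead. Hence any run of length at most three can be the set of left ends. For a run of length two, either of its strands can be the straight one. For length three, the middle one is straight.

If $n\geq5$, we may also put end $1$ at $y=2$ and end $2$ at $y=1$, and send the ends $2n-1,0,1,2$ to the left. Strands $1$ and $2$ still cross once, now on the vertical of strand $2$, and the other crossings are unchanged. The result is correct unless the height of strand $2$ lies between those of strands $0$ and $1$. There is also a reflected construction, with clockwise numbering.

Call a run \emph{good} if it is the set of left ends of one of these diagrams.

\begin{lemma}\label{lemma:good}
Every run of length at most three is good. If $n\geq5$, every run of length five contains a good run of length four. In the associated diagram, disjoint pairs of consecutive right ends can be joined at no cost.
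\end{lemma}

\begin{proof}
We have seen the first assertion. Let $h_1,\dots,h_5$ be the heights along a run of length five. It cannot happen both that $h_4$ lies between $h_2,h_3$ and that $h_2$ lies between $h_4,h_3$. So the first four or the last four ends form a good run.

For the last assertion, realize the horizontals in a plane and the verticals as arches above or below it. The strip of the plane between the right ends $j$ and $j+1$ contains no other part of the tangle. Once joined, their two horizontals can therefore be replaced by a single horizontal at $y=j+\frac12$ between the two verticals concerned. If one of the strands is straight, this horizontal starts at the left boundary.
\end{proof}

\section{From a multi-crossing diagram to a cheap weak rectangular diagram}

\subsection{Branches and weights}

We regard a non-split diagram $D$ as a graph in $S^2$. A \emph{branch} at a crossing $x$ is a connected component of $D\setminus\{x\}$. Each branch contains an even number of ends of $x$, and the ends of different branches do not interlace. A branch without crossings is a loop, and a \emph{monogon} is a loop with consecutive ends. Any other branch is a \emph{piece}, and a \emph{$4$-piece} is a piece with four ends.

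\begin{definition}
The diagram $D$ is \emph{simplified} if it has at least two crossings and satisfies the following.
\begin{itemize}
\item[(S1)] Every piece has at least four ends.
\item[(S2)] If an extremal strand of an $n$-crossing with $n\geq11$ has both ends in one piece, then at least two further ends of that piece lie on each side of the strand.
\end{itemize}
\end{definition}

Until Section \ref{section:proof} we assume that $D$ is simplified. Fix a point $o$ on an edge joining two different crossings. At a crossing $x$, the piece containing $o$ and its ends are called \emph{main}. The other branches are \emph{pendant}. We call $x$ \emph{open} if every component of $L$ that passes through $x$ contains a main end of $x$. The \emph{weight} of an $n$-crossing $x$ is
\[
w(x)=\begin{cases}
1& n=2,\\
2n-5& x\text{ is open and }7\leq n\leq10,\\
2n-6& x\text{ is open and }n\geq11,\\
2n-4&\text{otherwise.}
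\end{cases}
\]

\begin{definition}
A tangle cut out of $D$ is \emph{efficient} if the following holds for every division of its ends into two nonempty cyclic intervals, called \emph{sides}. The tangle has a weak rectangular diagram with these sides as left and right ends, whose cost is at most the total weight of its crossings.
\end{definition}

Let $T_x$ be the tangle formed by $x$ and its pendant branches. Our goal is the following local statement.

\begin{proposition}\label{prop:local}
If all pendant pieces at $x$ are efficient, then $T_x$ is efficient.
\end{proposition}

Fix such an $n$-crossing $x$, and a division of its $2m\geq4$ main ends into two sides. From now on we omit from all costs the weights of the crossings in pendant pieces. Let the pendant branches have $2k_1,\dots,2k_\beta$ ends, and let $\mu$ of them be monogons. Put
\[ d=\mu+\sum_i(k_i-1).\]

A \emph{gap} is a maximal run of ends that are not main. Each pendant branch lies in one gap. A gap contains an innermost branch, whose ends are consecutive, so it contributes at least $1$ to $d$.

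A \emph{leaf} is a monogon, or a pendant $4$-piece with consecutive ends. The two middle ends of a leaf are \emph{central}. The other ends of leaves, and the ends of loops other than monogons, are \emph{peripheral}. A \emph{rainbow} is a leaf surrounded by zero or more parallel loops. Its \emph{size} is half the number of its ends.

\subsection{The standard diagram}

Choose a side $S$ and a good run $R\subset S$. We draw $S$ on the left, and rotate the result by $\pi$ if necessary.

Start from the diagram of $x$ with left ends $R$, and close the monogons by Lemma \ref{lemma:good}. Close the other pendant branches from the inside outwards. For a loop use a cap. For a piece with $2k$ ends, use a diagram with $2k-1$ left ends and one right end, followed by a cap. Finally turn the ends in $S\setminus R$. Since $n=m+\sum k_i$, this \emph{standard diagram} has cost at most
\begin{equation}\label{eqn:cost}
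(n-1)+(\beta-\mu)+|S\setminus R|=2n-1-d-\rho(S,R),
\end{equation}
where $\rho(S,R)=m-|S|+|R|$.

\begin{lemma}\label{lemma:gain}
Let $x$ be open and let $t$ be an extremal strand. The bound \eqref{eqn:cost} can be lowered by one in each of the following cases.
\begin{itemize}
\item[(a)] The strand $t$ is not straight, and it has a peripheral end or an end in $S\setminus R$.
\item[(b)] We have $|S|=1$, and $t$ is straight and has a peripheral end on a loop.
\item[(c)] The strand $t$ joins an end $i$ of a leaf to an end $e$ of the other side $S'$. No other end of $S'$ lies between $i$ and $e$ in the linear order of the ends outside $R$. Every piece enclosing the leaf is a $4$-piece with three consecutive ends.
\end{itemize}
If $i$ is peripheral in case \textup{(c)}, the bound can be lowered by two.
\end{lemma}

\begin{proof}
By symmetry we assume that $t$ is the highest strand.

(a) Take the vertical $\gamma$ of $t$ to be the rightmost one in the diagram of $x$. Suppose that the given end is turned or lies on a loop. In the latter case the other end of the loop is not on $t$, since $x$ is open. Follow $\gamma$, the horizontal leading to the cap, the cap, and the next horizontal back to the abscissa of $\gamma$. This arc is an overpass with two verticals, and we replace it by a single over vertical.

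If the given end is an outer end of a $4$-piece, attach the diagram of the piece to its other three ends, just to the left of $\gamma$. Its right end is joined to $t$ by a cap, and we argue as before.

(b) All verticals in the diagram of $x$ are under. The strand $t$, the cap of the loop and the next horizontal form an overpass. Replace it by a horizontal starting at the left boundary.

(c) Delete $t$, which saves its vertical. We draw the leaf so that its end $i$, now free, points to the right.
\begin{itemize}
\item For a monogon, prolong the horizontal of its other end.
\item For a $4$-piece with $i$ peripheral, use a diagram with three left ends and the right end $i$. This also saves the cap of the piece.
\item For a $4$-piece with ends $i_1,i_2,i_3,i_4$ and, say, $i=i_3$, use a diagram with left ends $i_1,i_2$ and right ends $i_3,i_4$. Reconnect $i_4$ by a cap.
\end{itemize}
Attach the diagram of each enclosing piece to its three consecutive ends. The horizontal ray from $i$ then meets only caps, which we declare to be under. By hypothesis the ray arrives among the ends of $S'$ in the position of $e$. It is thus an overpass that replaces $t$.
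\end{proof}

Let $\rho\geq1$ be the maximum of $\rho(S,R)$. The \emph{pattern} of a side is the list of lengths of the runs into which the gaps cut it.

\begin{lemma}\label{lemma:table}
Suppose that $d\geq1$ and $d+\rho\leq4$. Then one of the following holds.
\begin{itemize}
\item[(i)] $\rho=1$, $d\in\{2,3\}$, $m=2$, and both patterns are $(1,1)$.
\item[(ii)] $d=1$, and either $\rho=2$ and $m\leq3$, or $\rho=3$ and $m\leq5$.
\item[(iii)] $d=\rho=2$, and either $m=2$; or $m=3$ and one pattern is $(1,1)$; or both patterns are $(2,1)$; or both patterns are $(2,2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the smaller side have $p\leq m$ ends. There are at most $d$ gaps. If $\rho=1$, then $p=m$ and all runs in the sides have length one. So $2m-2\leq d\leq3$, which is (i).

If $\rho=2$, then either $p=m-1$ and all runs in the smaller side have length one, or $p=m$ and all runs in the sides have length at most two. For $d=1$ this gives $m\leq3$. For $d=2$ it gives (iii) or the patterns $(1,1,1)$ and $(5)$. In the last case the larger side shows $\rho\geq3$.

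Finally, if $d=1$ and $m\geq6$, then $\rho\geq4$. For $p=m$ use a side without a gap. For $p=m-1$ or $p=m-2$, the smaller side contains a run of length three or two, respectively. The case $p\leq m-3$ is immediate.
\end{proof}

\subsection{Symmetry produces components}

We now label the ends by half-integers modulo $2n$, so that a run of even length has an integer as its centre. For an integer $z$, the sets $\{z\pm j,\,z+n\pm j\}$ divide the ends into $\lceil n/2\rceil$ \emph{$z$-classes}. A branch is \emph{symmetric about $z$} if its set of ends is invariant under $z+j\mapsto z-j$. A $z$-class is \emph{blocked} if one of its ends does not lie on a loop symmetric about $z$.

\begin{lemma}\label{lemma:symmetry}
Let $x$ be open.
\begin{itemize}
\item[(i)] Every $z$-class is blocked.
\item[(ii)] If $d\geq1$ and all branches are symmetric about $z$, then $n\leq2(m+d-1)$.
\end{itemize}
\end{lemma}

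\begin{proof}
The strands and loops of an unblocked class form a component of $L$ without main ends. This proves (i).

For (ii), consider the bipartite graph that joins each piece, including the main one, to the classes it meets. A component of this graph without the main piece would give a sublink through $x$ without main ends. So the graph is connected. A piece with $2k$ ends meets at most $k$ classes. Comparing the numbers of vertices and edges gives
\[\lceil n/2\rceil\leq m+\sum_i(k_i-1)=m+d-\mu,\]
with strict inequality if the graph has a cycle. We may therefore assume $\mu=0$.

Then the branch containing $z\pm\frac12$ is a piece. Since branches do not interlace, it also contains $z\pm\frac32$. The same holds at $z+n$. These two pieces are different, since otherwise no second branch could be symmetric. Both meet the classes with $j=\frac12$ and $j=\frac32$, which gives a cycle.
\end{proof}

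\begin{lemma}\label{lemma:three}
Consider a non-crossing perfect matching of the ends in which exactly three chords join consecutive ends. Suppose that two strands have all their ends on these three chords. Then $n-2$ of the chords form one family of parallel chords, and the other two chords occupy the remaining run of four ends.
\end{lemma}

\begin{proof}
The dual tree of the matching has three vertices of degree one. So the matching consists of three families of parallel chords, of sizes $a_1+a_2+a_3=n$, each occupying a run. For $\{i,j,k\}=\{1,2,3\}$, the centres of families $i$ and $j$ are at distance $n-a_k$. Hence at most one strand joins their innermost chords, and this requires $a_k=1$. Two of the sizes must therefore equal $1$.
\end{proof}

\subsection{The local estimate}

\begin{proof}[Proof of Proposition \ref{prop:local}]
First let $d=0$, so that $m=n$. Let $S$ be a side with $p\leq n$ ends. If $p\leq3$, the standard diagram costs $n-1\leq w(x)$. Otherwise $\rho\geq3$, which suffices for $n\leq6$. For $n\geq7$ we have $\rho\geq5$ if $p<n$, and $\rho\geq4$ if $p=n$. This leaves the case $p=n\geq11$. The highest strand then has exactly one end in $S$, and $S$ contains a run of length five avoiding it. Lemmas \ref{lemma:good} and \ref{lemma:gain}(a) give the cost $2n-6$.

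Now let $d\geq1$. By Lemma \ref{lemma:table} we have $d+\rho\geq3$, so the cost is at most $2n-4$. We may assume that $x$ is open.

A gap contributing $1$ to $d$ has a single innermost branch and is a rainbow. If $d+\rho=3$, Lemma \ref{lemma:table} therefore shows that all branches are symmetric about one point and that $m+d\leq4$. Then $n\leq6$ by Lemma \ref{lemma:symmetry}(ii). It remains to treat the case
\[ n\geq11,\qquad d+\rho=4,\]
in which we must gain one more unit. Suppose that this is impossible. We shall repeatedly use that, for every $z$, at least six $z$-classes are blocked.

Since $m+d\leq6$, the branches are not all symmetric about one point. A gap contributing $2$ to $d$ contains two leaves, or an innermost piece with six ends, or a leaf and a $4$-piece enclosing it. Its other branches are loops. Unless all its branches are symmetric about its centre, it consists of parallel loops around one of the following:
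\begin{itemize}
\item[(Y)] two adjacent rainbows;
\item[(P)] a rainbow enclosed by a $4$-piece $P$ with three consecutive ends.
\end{itemize}
By Lemma \ref{lemma:table}, we have $m\leq3$ and we are in one of three cases.
\begin{enumerate}
\item $d=2$, and the gaps are two rainbows, separated by runs of $u>v$ main ends.
\item $d=2$, and there is one gap, of type (Y) or (P).
\item $d=3$, both patterns are $(1,1)$, and there are either three leaves, or a gap of type (P) and a rainbow.
\end{enumerate}
We begin with three observations on an extremal strand $t$.

\smallskip\noindent
(O1) \emph{The strand $t$ has no peripheral end, except possibly when $m=2$, one side is a single end, and $t$ joins that end to a leaf.}

If a side is a single end, then $\rho\geq m$, so $m=\rho=2$, and we apply Lemma \ref{lemma:gain}(a) or (b) to that side. Otherwise Lemma \ref{lemma:table} shows that $\rho$ is attained on a run of length two or on a side of pattern $(1,1)$. There are then two choices for the left end of the straight strand. A strand with a peripheral end has at most one main end, so Lemma \ref{lemma:gain}(a) applies for one choice.

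\smallskip\noindent
(O2) \emph{Call a main end \textup{spare} if it lies in $S\setminus R$ for a pair with $\rho(S,R)=\rho$. Then $t$ has no spare end.}

Indeed, if $e\in S\setminus R$ is spare, then in our cases $S=R\cup\{e\}$ and $|R|\leq3$. At most one main end separates $e$ from the left end of the straight strand. By (S2), an extremal strand through $e$ is not straight, and Lemma \ref{lemma:gain}(a) applies.

\smallskip\noindent
(O3) \emph{If there is a gap of type \textup{(P)}, then $t$ has no end on $P$.}

Let the enclosed rainbow have centre $0$ and size $a$. Up to reflection, the ends of $P$ are $-a-\frac12$, $a+\frac12$, $a+\frac32$, $a+\frac52$. The remaining branches are symmetric about $1$, and occupy a run of at least four ends with centre $n+1$. In particular, the ends opposite to $\pm\frac12$ are not on $P$.

Suppose that $t$ has an end on $P$. By (S2), (O1) and (O2), its other end is main if $d=2$, and is a central end of the other leaf if $d=3$. This end is at distance less than $3$, respectively $1$, from $n+1$. Hence $a\leq3$, respectively $a=1$. The number of blocked $1$-classes is then at most $\max\{a+2,m\}\leq5$, respectively at most $3+2$. This is impossible.

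\smallskip\noindent
\emph{Case 1.} Put $\delta=(u-v)/2$, so that $1\leq\delta\leq m-1$. The centre of each leaf is at distance $\delta$ from the point opposite to the centre of the other. Thus at most one strand joins two central ends.

Suppose that a strand joins a main end to an end of a leaf with centre $z$, this end being central if $m=3$. The other rainbow then has size $b\leq2$, because $b\leq\delta$ for a central end and $b\leq\delta+1$ in general. So at most $m+b\leq5$ of the $z$-classes are blocked, which is impossible. In particular, the exception in (O1) does not occur.

It follows that some extremal strand joins two main ends. One of them lies in the run of length $v$, and $m=3$ by (S2). Since $u\neq v$, the patterns are $(1,1)$ and $(4)$, or $(1,1)$ and $(3,1)$, or $(2,1)$ and $(2,1)$. In each case, every end $e$ of the run of length $v$ is a run of length one in its side $S$. Taking $R=S\setminus\{e\}$ shows that $e$ is spare, contrary to (O2).

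\smallskip\noindent
\emph{Case 2.} The main ends form a run. Let $z$ be its centre. Suppose that the exception in (O1) occurs. The larger side $S$ contains a run $R$ of length two, with $\rho(S,R)=1$. Lemma \ref{lemma:gain}(c) gains two units and gives the cost $2n-6$. So the exception does not occur.

No strand joins two main ends. No strand joins two central ends either, since in type (Y) the centres of the leaves are at distance at most $n-2$. Each extremal strand therefore joins a central end to a main end $e$.

We claim that $e=z\pm\frac12$. If $m=3$, the patterns are $(1,1)$ and $(4)$, and the other four main ends are spare. If $m=2$ and $e=z\pm\frac32$, then $e$ is adjacent to the gap. The side $S$ not containing $e$ is a run with $\rho(S,S)=2$, and Lemma \ref{lemma:gain}(c) applies. This proves the claim.

Hence both ends $z+n\pm\frac12$ are central. In type (P) this is false, since the only leaf has centre $z+n\pm1$. In type (Y), with rainbows of sizes $a$ and $b$, the leaves have centres $z+n-b$ and $z+n+a$. So $a=b=1$, and at most three $z$-classes are blocked. This is impossible.

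\smallskip\noindent
\emph{Case 3.} All main ends are spare, so both extremal strands join central ends. In type (P) the leaves have centres $0$ and $n+1$, and only one strand does so.

If there are three leaves, join the two ends of each side by a chord, and replace each pendant $4$-piece by two parallel chords. Together with the loops, these chords form a matching to which Lemma \ref{lemma:three} applies. Let $z$ be the centre of its large family. Apart from the $z$-classes with $j=\frac12,\frac32$, only the classes containing main ends can be blocked, and there are at most two of those. This last contradiction completes the proof.
\end{proof}

\subsection{Proof of the main theorem}\label{section:proof}

We first treat diagrams with one crossing. The bound $2n-\mu$ in the next proof goes back to \cite{ad3}.

\begin{lemma}\label{lemma:one}
Suppose that $L$ has a non-split diagram whose only crossing is an $n$-crossing. Then $\alpha(L)\leq2n-2$. If $L$ is a knot and $n\geq5$, then $\alpha(L)\leq2n-4$.
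\end{lemma}

\begin{proof}
There are $n$ loops, of which $\mu\geq2$ are monogons. Take the two ends of one monogon as the left ends, and join them by a cap. Close the other loops on the right as in the standard diagram. The cost is $2n-\mu$.

Let $L$ be a knot and $n\geq5$. As in Lemma \ref{lemma:symmetry}(i), every $z$-class is blocked, and there are at least three classes. If $\mu=2$, all loops are symmetric about one point, which is impossible. So we may assume $\mu=3$. If both extremal strands had all their ends on monogons, Lemma \ref{lemma:three} would leave at most two blocked classes. Hence some extremal strand has a peripheral end. We choose the straight strand to be different from it, and gain one unit as in Lemma \ref{lemma:gain}(a).
\end{proof}

We use the following form of \cite[Theorem 1 and its proof]{noy}. Let $B$ be a connected plane graph without loops or cut vertices, and let $s_-\neq s_+$ be vertices on its outer face. After an isotopy, the vertices have different abscissae, the edges are monotone in the horizontal direction, $s_-$ is leftmost, $s_+$ is rightmost, and every other vertex has edges on both sides.

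\begin{proof}[Proof of Theorem \ref{theorem:main}]
We use induction on $\sum n^2c_n(D)$. A diagram without crossings represents the unknot, and Lemma \ref{lemma:one} covers diagrams with one crossing.

If (S1) fails, then $D$ is a connected sum of two non-split diagrams with fewer crossings. The quantities $c_n(D)$ and $|L|-1$ are additive, and $(s+t)_+\leq s_++t_+$. The theorem follows from \eqref{eqn:sum} and induction.

Suppose that (S1) holds and (S2) fails. Enclose the piece in a disc whose boundary meets $D$ once for each of its ends. Reroute the extremal strand along this boundary so that it crosses at most one edge. The new diagram is non-split. The $n$-crossing has become an $(n-1)$-crossing, and there is at most one new $2$-crossing. The number $N_7$ is unchanged and $N_{11}$ drops by at most one. So the right-hand side of the inequality does not increase, and induction applies.

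Now let $D$ be simplified. Let $H$ be a pendant piece at some crossing, or the two-ended tangle $D\setminus\{o\}$. We show that $H$ is efficient, by induction on its number of crossings.

Given two sides of $H$, join their ends to new vertices $s_-$ and $s_+$ respectively, and add an edge $s_-s_+$ on the outer face. Let $B$ be the block of this graph containing the new edge. Since $H$ is connected, $B$ contains all edges at $s_\pm$. At every other vertex $x$ of $B$, the edges of $B$ are exactly the main ends of $x$. The rest of $H$ consists of the pendant branches at these vertices.

Put $B$ in the position described above and delete the edge $s_-s_+$. This expresses $H$ as a composition, from left to right, of the tangles $T_x$, each with two nonempty sides. They are efficient by induction and Proposition \ref{prop:local}. Hence $H$ is efficient.

Close the diagram of $D\setminus\{o\}$ with two more verticals. Theorem \ref{theorem:weak} gives
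\[\alpha(L)-2\leq\sum_xw(x).\]
It remains to see that at most $|L|-1$ crossings are not open. For each such crossing $x$, choose a component of $L$ through $x$ that avoids the main branch at $x$. This component does not contain $o$. Of two different crossings, one lies in the main branch at the other, so the chosen components are different. The theorem now follows from the definition of $w$.
\end{proof}

\section{Diagrams attaining the bounds}

Put $q=n-2$. Place an $n$-crossing at the origin and name its ends, counterclockwise from the positive $x$-axis,
\[A,\ U_1,\dots,U_q,\ B',\ A',\ V_q,\dots,V_1,\ B.\]
The strands are $AA'$, $BB'$ and $U_jV_{q+1-j}$. Let $AA'$ be the highest and $BB'$ the lowest strand, and join $A$ to $B$ by a monogon.

A loop can be realized in space by two level arcs joined by a segment parallel to the direction of projection, which we call its \emph{post}. Let $\pi_1$ be the post of the monogon $AB$, placed over $(1,0)$.

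\begin{example}[The link $L_n$, $n\geq3$]\label{example:link}
Add the monogon $B'A'$, and loops $U_jV_j$ passing around $\pi_1$. The two extremal strands form an unknot $C$, and the rest of the link is a closed braid with axis $C$.

For $j<q+1-j$, give the strands $U_jV_{q+1-j}$ and $U_{q+1-j}V_j$ adjacent heights. They form a closed $2$-braid with one crossing, whose union with $C$ is a $(2,\pm4)$-torus link. If $q$ is odd, the remaining strand forms a Hopf link with $C$.

These components are separated from each other by level planes, which meet the link only in two points of $C$. So $L_n$ is the connected sum of these torus links. It has a connected reduced alternating diagram with $2q=2n-4$ crossings.
\end{example}

\begin{example}[The knot $K_n$, $n\geq6$]\label{example:knot}
List the numbers $1,\dots,q$ in the order
\[1,\ 2,\ q,\ q-1,\ 3,\ 4,\ q-2,\ q-3,\ \dots\]
The last two terms are consecutive integers $a,a+1$ in some order. Add the disjoint loops
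\[U_jV_j\ (j<a),\qquad V_aV_{a+1},\qquad U_{j-2}V_j\ (j>a+1),\qquad U_qB',\qquad U_{q-1}A'.\]
Place the posts $\pi_2,\pi_3,\pi_4$ of $V_aV_{a+1}$, $U_qB'$, $U_{q-1}A'$ over $(2,0)$, $(-1,0)$, $(-2,0)$. The loops $U_jV_j$ encircle $\pi_1$, and the loops $U_{j-2}V_j$ encircle both $\pi_1$ and $\pi_2$.

Enter the crossing at $U_q$ and follow the diagram until $\pi_2$. This path leaves the crossing through the ends $V_j$ indexed by the first, third, fifth, \dots\ terms of the list. The path entering at $U_{q-1}$ uses the other terms. So the diagram represents a knot, and the two paths contain $k_1=\lceil q/2\rceil$ and $k_2=\lfloor q/2\rfloor\geq2$ strands.

Give the strands of the first path the heights $1,2,\dots,k_1$ in order, and those of the second the heights $-1,-2,\dots,-k_2$. Make both paths monotone in height. Each path winds counterclockwise, alternately around $\pi_1$ and around $\pi_1\cup\pi_2$, starting with $\pi_1$. It then passes $\pi_1$ once more, in the same sense, to reach $\pi_2$.

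Look along the $y$-axis. At height $0$ we see the four posts $\pi_4,\pi_3,\pi_1,\pi_2$ in this order. The first path continues $\pi_3$ upwards. The second path continues $\pi_4$ downwards, after crossing $\pi_3$ once. Both end by joining $\pi_2$, while $\pi_1$ is joined to $\pi_4$ at the top and to $\pi_3$ at the bottom. Thus, up to mirror image, $K_n$ is the plat closure of the $4$-braid $\beta_{k_2}^{-1}\sigma_1^{\pm1}\beta_{k_1}$, where
\[\beta_k=\underbrace{(\sigma_2^2)(\sigma_2\sigma_3^2\sigma_2)(\sigma_2^2)\cdots}_{k-1\text{ factors}}\ \sigma_2=\sigma_2^{b_1}\sigma_3^{b_2}\cdots\sigma_2^{b_l}.\]
Here all $b_i\geq2$ and $\sum(b_i-1)=2k-2$. The braid $\beta_k$ with its two top arcs is the rational tangle of fraction
\[r_k=1/\bigl(b_1-1/(b_2-\cdots-1/b_l)\bigr)\in(0,1).\]

For a rational number $r>0$, let $\|r\|$ be the sum of the terms of its regular continued fraction. This is the number of crossings in the standard alternating diagram of the tangle. We have $\|1/r\|=\|r\|$ and $\|r+1\|=\|r\|+1$, and also $\|1-r\|=\|r\|$ for $r<1$. Hence $\|r_k\|=1+\sum(b_i-1)=2k-1$.

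The knot is the numerator closure of the sum of the tangles $r_{k_1}$, $-r_{k_2}$ and $\pm1$. Absorbing the last summand, we get the sum of $r_{k_1}$ and $1-r_{k_2}$, or the sum of $r_{k_1}-1$ and $-r_{k_2}$. In both cases the summands are non-integral and have the same sign. So $K_n$ is a two-bridge knot with a reduced alternating diagram of $(2k_1-1)+(2k_2-1)=2n-6$ crossings.
\end{example}

\begin{proof}[Proof of Theorem \ref{theorem:sharp}]
Take a connected sum of $k$ copies of $L_n$, or of $K_n$. It has a diagram with $k$ crossings, all of them $n$-crossings. It also has a connected reduced alternating diagram with $(2n-4)k$, respectively $(2n-6)k$, crossings, which determines its arc index. The lower bounds for $c_n$ follow from Theorem \ref{theorem:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uber}]
A knot other than the unknot and the trefoils has $\alpha(K)\geq6$, so $\ddot u(K)\geq5$ by \cite[Corollary 3.5]{ad3}. Now apply Lemma \ref{lemma:one}. Equality holds for $K_n$, since $\alpha(K_n)=2n-4$.
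\end{proof}

\section{Diagrams with few loops}

\begin{proof}[Proof of Theorem \ref{theorem:loops}]
The graph $D$ has $E=\sum nc_n(D)$ edges. Colour its vertices black and white so that $\tau(D)$ edges are monochromatic, and subdivide each of these by a vertex of the other colour. We get a connected bipartite graph $G\subset S^2$ with $E+\tau(D)$ edges.

Put a point in each face and join it to every black corner of that face. Since $G$ is connected and consecutive neighbours of a white vertex share a face, these arcs form a connected graph. Take a spanning tree of it, and add the black halves of the edges of $G$. The boundary $C$ of a regular neighbourhood of this tree meets each edge of $G$ once. On either side of $C$, the diagram is a disjoint union of stars.

Regard $C$ as the binding of an open book with disc pages, two of which make up $S^2$. Each star is a stack of simple arcs with ends on $C$. We can push all these arcs into different nearby pages, in the order of their heights. This is an arc presentation with $E+\tau(D)$ arcs.

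By the four colour theorem \cite{ah}, the vertices of $D$ have a colouring by four colours in which only loops are monochromatic. There are three ways to merge the colours into two pairs, and an edge other than a loop becomes monochromatic in exactly one of them. Hence $\tau(D)\leq\ell(D)+\frac13(E-\ell(D))$, which gives the second inequality.
\end{proof}

The first inequality is an equality for the $(n,n)$-torus link drawn with two $n$-crossings. That diagram is bipartite, and a link with $n$ components needs at least $2n$ arcs.

\begin{remark}
Sweeping a diagram so that every intermediate vertex has edges on both sides is the method of No, Oh and Yoo \cite{noy}. Its use for multi-crossings, through weak rectangular diagrams, is due to Ito \cite{it}. The rerouting in Lemma \ref{lemma:gain} is related to the removal of the top strand of a petal projection in \cite{ad3}, and to the use of non-alternating edges by Jin and Park \cite{jp}. Drawing the binding circle on a diagram, as in the last proof, is a technique of Cromwell and Nutt \cite{cn}.
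\end{remark}

\begin{thebibliography}{99}

\bibitem{ad1} C. Adams, \emph{Triple crossing number of knots and links}, J. Knot Theory Ramifications 22 (2013), 1350006.

\bibitem{ad2} C. Adams, \emph{Quadruple crossing number of knots and links}, Math. Proc. Cambridge Philos. Soc. 156 (2014), 241--253.

\bibitem{ad3} C. Adams, T. Crawford, B. DeMeo, M. Landry, A. T. Lin, M. Montee, S. Park, S. Venkatesh and F. Yhee, \emph{Knot projections with a single multi-crossing}, arXiv:1208.5742.

\bibitem{ad4} C. Adams, O. Capovilla-Searle, J. Freeman, D. Irvine, S. Petti, D. Vitek, A. Weber and S. Zhang, \emph{Multi-crossing number for knots and the Kauffman bracket polynomial}, arXiv:1407.4485.

\bibitem{ah} K. Appel and W. Haken, \emph{Every planar map is four colorable}, Contemp. Math. 98, Amer. Math. Soc., 1989.

\bibitem{bp} Y. Bae and C.-Y. Park, \emph{An upper bound of arc index of links}, Math. Proc. Cambridge Philos. Soc. 129 (2000), 491--500.

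\bibitem{cr} P. Cromwell, \emph{Embedding knots and links in an open book I: Basic properties}, Topology Appl. 64 (1995), 37--58.

\bibitem{cn} P. Cromwell and I. Nutt, \emph{Embedding knots and links in an open book II: Bounds on arc index}, Math. Proc. Cambridge Philos. Soc. 119 (1996), 309--319.

\bibitem{it} T. Ito, \emph{Weak rectangular diagrams, multi-crossing number, and arc index}, arXiv:2507.01404.

\bibitem{jp} G. T. Jin and W. K. Park, \emph{Prime knots with arc index up to 11 and an upper bound of arc index for non-alternating knots}, J. Knot Theory Ramifications 19 (2010), 1655--1672.

\bibitem{mb} H. Morton and E. Beltrami, \emph{Arc index and the Kauffman polynomial}, Math. Proc. Cambridge Philos. Soc. 123 (1998), 41--48.

\bibitem{noy} S. No, S. Oh and H. Yoo, \emph{Bisected vertex leveling of plane graphs: braid index, arc index and delta diagrams}, arXiv:1806.09719.

\bibitem{th} M. Thistlethwaite, \emph{Kauffman's polynomial and alternating links}, Topology 27 (1988), 311--318.

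\end{thebibliography}

\end{document}
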